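\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SI}{\mathsf{SparseIrred}}
\newcommand{\SIF}{\SI_{\mathrm{FF}}}
\newcommand{\SIp}{\SI_{\mathrm{FF},p}}
\newcommand{\sharpP}{\#\mathsf P}
\newcommand{\ModP}{\mathsf{Mod}_p\mathsf P}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Nm}{\operatorname{N}}
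\newcommand{\Li}{\operatorname{Li}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Irreducibility Testing of Sparse Polynomials\\ over Finite Fields is \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that deciding whether a sparse univariate polynomial over a finite field is irreducible is $\sharpP$-hard under zero-error randomized polynomial-time Turing reductions, the field being part of the input. This answers a question raised by Kaltofen and Koiran in 2005. The problem is thus both NP-hard and coNP-hard under such reductions, and it lies outside the polynomial hierarchy unless the hierarchy collapses. It belongs to $\PSPACE$. We also prove that, for every prime $p$, the problem restricted to characteristic $p$ is $\ModP$-hard. The $\sharpP$-hardness rests on classical theorems of Weil and Linnik. The result in fixed characteristic uses the effective prime ideal theorem that follows from recent work of Cureton--Thorner and Frei--Sofos--Widmer.
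\end{abstract}

\section{Introduction}

Testing a polynomial over a finite field for irreducibility is a basic operation of computer algebra. It is how extension fields are constructed, and with them many codes and cryptosystems. For dense input the problem is well understood. Berlekamp's method~\cite{Berlekamp} decides irreducibility in deterministic polynomial time, and a complete factorization can be found in expected polynomial time~\cite{MCA}.

A sparse polynomial is stored as the list of its nonzero terms, with exponents in binary. Its degree can be exponential in its length, and then the dense algorithms take exponential time. Plaisted~\cite{Plaisted} showed that coprimality of sparse integer polynomials is already intractable. Over finite fields, hardness under randomized reductions is known for coprimality and root counting~\cite{GKS}, squarefreeness~\cite{KS}, root detection in prime fields~\cite{BCR}, and divisibility~\cite{CaoDiv}. For coprimality there is now a deterministic reduction over every field~\cite{CaoGCD}.

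Irreducibility has been more resistant. Kaltofen and Koiran~\cite{KK} proved it coNP-hard for bivariate sparse polynomials under randomized reductions, and \cite{CaoGCD} made their result deterministic. The first univariate result is the recent theorem of Cao, Gao, Huang and Nie~\cite{CGHN}: the problem $\SI_{\Z}$ of testing a sparse polynomial in $\Z[X]$ for irreducibility is coNP-hard and belongs to $\PP$.

These reductions turn a satisfying assignment into a factor. They must also show that the polynomial is irreducible when no such factor has been planted, and over $\Z$ this is done by a gap theorem. Over a finite field only about one polynomial of degree $D$ in $D$ is irreducible, so the absence of a planted factor says very little. We use a different mechanism, which can be seen in a small case.

\begin{example}\label{ex:small}
Let $\F_4=\F_2(\omega)$. The cubics $X^3+\omega X+1$ and $X^3+\omega$ are irreducible over $\F_4$. A root of the first has norm $1$ and lies outside $\F_4$, so its order is $7$ or $21$. It is therefore not a seventh power in $\F_{64}$, and
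\[
 X^{21}+\omega X^7+1
\]
is irreducible over $\F_4$. A root of the second has order $9$, and $X^{21}+\omega$ is divisible by $X^3+\omega$.
\end{example}

In the language of Section~\ref{sec:criterion}, the two outcomes reflect the sums of a cubic character of $\F_4^*$ over the additive subgroups $\F_2$ and $\F_4$, which are $1$ and $0$. For subgroups of large dimension the corresponding polynomials are still sparse, while the character sums become hard to compute.

The problem we study is the following.

\begin{quote}
\noindent\textbf{Problem $\SIF$.}
\emph{The input is a finite field $K$, presented by a prime $p$ and a dense irreducible polynomial over $\F_p$, together with a list $\{(e_i,a_i)\}_{i\le\tau}$ of distinct binary exponents and coefficients in $K^*$. Decide whether $\sum_i a_iX^{e_i}$ is irreducible in $K[X]$.}
\end{quote}

For a polynomial of degree $D$ the input has length $O(\tau(\log|K|+\log(D+2)))$. We write $\SIp$ for the restriction to fields of a fixed characteristic $p$.

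The hardness of this problem was left open in~\cite{KK}, and the question is posed again in~\cite{CGHN}. To our knowledge, no NP- or coNP-hardness result was known for it under any notion of reduction.

\subsection{Main Result}

A \emph{zero-error reduction} is a randomized oracle algorithm that always returns the correct answer and runs in expected polynomial time. Our first result combines Theorems~\ref{thm:sharp} and~\ref{thm:pspace}.

\begin{theorem}\label{thm:m1}
$\SIF$ is $\sharpP$-hard under zero-error reductions, and $\SIF\in\PSPACE$.
\end{theorem}

Hardness persists when the characteristic is fixed (Theorem~\ref{thm:fixed}). Recall that $\ModP$ consists of the languages $\{x:g(x)\not\equiv0\pmod p\}$ with $g\in\sharpP$.

\begin{theorem}\label{thm:m2}
For every prime $p$, $\SIp$ is $\ModP$-hard under zero-error reductions.
\end{theorem}

Theorem~\ref{thm:m2} uses the effective prime ideal theorem obtained from~\cite{CT,FSW}, which is also the analytic input of~\cite{CGHN}. Theorem~\ref{thm:m1} does not use it.

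\begin{corollary}\label{cor:main}
Let $p$ be any prime.
\begin{enumerate}
\item Every language in the polynomial hierarchy $\PH$ reduces to $\SIF$ with zero error, and to $\SIp$ with bounded error.
\item Neither problem is in $\BPP$ unless $\mathsf{NP}\subseteq\BPP$, and neither is in $\PH$ unless $\PH$ collapses.
\item $\SI_{\Z}$ reduces to $\SIF$ with zero error.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the inclusions $\PH\subseteq\mathsf P^{\sharpP}$ of Toda~\cite{Toda} and $\PH\subseteq\BPP^{\ModP}$ of Toda and Ogiwara~\cite{TO}. If either problem is in $\BPP$, then (1) gives $\PH\subseteq\BPP$. If either is in $\Sigma_j^{\mathsf p}$, then (1) gives $\PH\subseteq\BPP^{\Sigma_j^{\mathsf p}}\subseteq\Sigma_{j+2}^{\mathsf p}$. Part (3) holds because $\SI_{\Z}\in\PP$ by~\cite{CGHN}.
\end{proof}

\begin{remark}
Our reductions are randomized and make many adaptive queries, and the field grows with the instance. We do not prove hardness under many-one or deterministic reductions, or over a single fixed field such as $\F_2$.
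\end{remark}

Several ingredients are classical. Subspace polynomials, and irreducible polynomials $L(X)/X$ with $L$ additive, go back to Ore~\cite{Ore33,Ore34}. The passage from $H(X)$ to $H(X^\ell)$ is Capelli's lemma. We apply Weil's bound in the manner of Katz~\cite{Katz} and Wan~\cite{Wan}, and we interpolate along a curve as in Lipton's self-reduction of the permanent~\cite{Lipton}. The new steps are the encoding of counting problems in character sums over subspaces, the link between these sums and sparse irreducibility, and a descent that recovers the value of a sum from tests for its vanishing.

\section{Sparse Irreducibility over Finite Fields is \#P-hard}\label{sec:sharp}

This section is devoted to the following theorem. We write $\#\Phi$ for the number of satisfying assignments of a formula $\Phi$. Computing $\#\Phi$ for 3-CNF formulas is $\sharpP$-complete under parsimonious reductions~\cite{Valiant}.

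\begin{theorem}\label{thm:sharp}
There is a zero-error reduction that computes $\#\Phi$ for a 3-CNF formula $\Phi$ with an oracle for $\SIF$. Every query has the form
\begin{equation}\label{eq:shape}
 X^{\ell(p^m-1)}+\sum_{j=0}^{m-1}c_jX^{\ell(p^j-1)},
\end{equation}
where $p$ is the characteristic, $\ell$ is $1$ or a prime, and $p,\ell,m$ are bounded by a polynomial in the length of $\Phi$.
\end{theorem}

The proof has three steps. Section~\ref{sec:cnf} computes $\#\Phi$ modulo $p$ from the distribution of power residues in a few $\F_p$-subspaces of a field of characteristic $p$. Section~\ref{sec:criterion} attaches to a subspace a polynomial~\eqref{eq:shape} that is reducible exactly when a certain sum over the subspace vanishes modulo $\ell$. Section~\ref{sec:values} finds the value of the sum modulo $\ell$ from such tests. Chinese remaindering, first over $\ell$ and then over $p$, completes the argument.

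We use freely that finite fields, embeddings between them, and presentations of a tower over its prime field can be computed with zero error in expected polynomial time~\cite[Chapter~14]{MCA}. A \emph{subspace} always means an $\F_p$-subspace, given by a basis, and $\spn{x}=\F_px$.

\subsection{The 3-CNF reduction}\label{sec:cnf}

Let $\Phi$ have $s\ge1$ variables and $s'$ clauses, each with one, two or three literals. Other formulas can be evaluated directly. Put
\[
 k=3s,\qquad n=3s+s'.
\]

\begin{lemma}\label{lem:sets}
One can compute in polynomial time sets $C_0,\dots,C_{n-1}\subseteq\{1,\dots,k\}$, each of size at most three, such that for every prime $p$
\[
 \#\Phi\equiv\#\{v\in\F_p^k:\ \text{$v$ has a nonzero coordinate in every }C_j\}\pmod p.
\]
\end{lemma}

\begin{proof}
Name the coordinates $y_i,y_i',w_i$ for $1\le i\le s$. For each $i$ take the three sets $\{y_i,y_i'\}$, $\{y_i,w_i\}$ and $\{y_i',w_i\}$. For each clause take the set that contains $y_i$ if variable $i$ occurs positively in it, and $y_i'$ if it occurs negatively.

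Fix the values of all $y_i$ and $y_i'$. If $y_i$ and $y_i'$ are both nonzero for some $i$, then $w_i$ is unconstrained, so the number of valid completions is divisible by $p$. In the remaining valid vectors exactly one of $y_i,y_i'$ is nonzero for each $i$, and every $w_i$ is nonzero. Call variable $i$ true if $y_i\ne0$. The clause sets then say that this assignment satisfies $\Phi$. Each satisfying assignment arises from $(p-1)^{2s}\equiv1\pmod p$ vectors.
\end{proof}

Call a triple $(p,q,d)$ \emph{suitable for $n$} if $p$ is a prime, $q$ is a power of $p^3$, and
\begin{equation}\label{eq:suitable}
 d>n^2,\qquad d\,(p^3-1)\mid q-1.
\end{equation}
For such a triple let $E=\F_{q^n}$ and $N=q^n-1$. For a subspace $W\subseteq E$ and a $d$-th root of unity $\omega\in E$, put
\[
 r_\omega(W)=\#\{\rho\in W\setminus\{0\}:\ \rho^{N/d}=\omega\}.
\]

\begin{lemma}\label{lem:interp}
Given $\Phi$ and a triple suitable for $n$, one can construct at most $q$ subspaces $W\subseteq E$ of dimension $k$ such that $\#\Phi\bmod p$ can be computed from the integers $r_\omega(W)$. Both steps take expected time polynomial in $n$ and $q$.
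\end{lemma}

\begin{proof}
Put $c=(q-1)/d$, which is a multiple of $p^3-1$. Let $\eta\in E$ generate $\F_{p^3}$ over $\F_p$. For $C_j=\{i_0,\dots,i_u\}$, where $u\le2$, define
\[
 \Lambda_j(v)=v_{i_0}+\eta v_{i_1}+\dots+\eta^uv_{i_u}=\sum_{i=1}^kg_{ji}v_i .
\]
For $v\in\F_p^k$ this value lies in $\F_{p^3}$, and it is zero exactly when $v$ vanishes on $C_j$. So $\Lambda_j(v)^c$ is $0$ in that case and $1$ otherwise. By Lemma~\ref{lem:sets},
\begin{equation}\label{eq:count}
 \#\Phi=\sum_{v\in\F_p^k}\ \prod_{j=0}^{n-1}\Lambda_j(v)^c\qquad\text{in }E.
\end{equation}

We place this product of unrelated linear forms on a curve whose $\F_q$-points are products of conjugate forms. Write $E=\F_q(\xi)$, and let $\sigma(x)=x^q$ act on $E[Z]$ through the coefficients. The $n$ elements $\sigma^{-j}(\xi)$, $0\le j<n$, are distinct. Interpolate polynomials $b_i\in E[Z]$ of degree less than $n$ with
\[
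 b_i\bigl(\sigma^{-j}(\xi)\bigr)=\sigma^{-j}(g_{ji})\qquad(0\le j<n).
\]
Then $(\sigma^jb_i)(\xi)=g_{ji}$. Define
\[
 G(Z)=\sum_{v\in\F_p^k}\ \prod_{j=0}^{n-1}\Bigl(\sum_{i=1}^kv_i\,(\sigma^jb_i)(Z)\Bigr)^{c}\in E[Z].
\]
By~\eqref{eq:count}, $G(\xi)=\#\Phi$ in $E$. Moreover $\deg G\le cn(n-1)<cd<q$. Hence $G(\xi)$ can be computed by interpolation from the values $G(z)$ with $z\in\F_q$.

For $z\in\F_q$ we have $(\sigma^jb_i)(z)=\sigma^j(b_i(z))$. The product over $j$ is then the $c$-th power of a norm from $E$ to $\F_q$. Since $c(q^n-1)/(q-1)=N/d$,
\[
 G(z)=\sum_{v\in\F_p^k}\Bigl(\sum_iv_ib_i(z)\Bigr)^{N/d}.
\]
If $b_1(z),\dots,b_k(z)$ are linearly dependent over $\F_p$, then each value of the inner sum occurs a multiple of $p$ times, and $G(z)=0$. Otherwise they span a subspace $W_z$ of dimension $k$, and $G(z)=\sum_\omega r_\omega(W_z)\,\omega$.
\end{proof}

\subsection{A Criterion for Irreducibility}\label{sec:criterion}

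In this subsection and the next, $E$ is any finite field, with
\[
 |E|=Q=p^m,\qquad N=Q-1.
\]
Let $\ell\ne p$ be a prime, and let $\psi:E^*\to\F_\ell^*$ be a nontrivial character that is trivial on $\F_p^*$. In these two subsections $d$ denotes the order of $\psi$. It satisfies $1<d<\ell$ and $d\mid N$, so it is prime to $p$.

Take finite fields $E\subseteq K_0\subset K$ with $[K:K_0]=p$, and an element $a\in K_0^*$. Put
\[
 \zeta=\Nm_{K_0/E}(a),\qquad \kappa=|K_0|\bmod\ell\ \in\F_\ell^*,\qquad \Fr(y)=y^{|K_0|}.
\]
Let $\theta$ be a root of $X^N-a$. Then
\begin{equation}\label{eq:frob}
 \Fr(\theta)=a^{(|K_0|-1)/N}\theta=\zeta\theta .
\end{equation}
Consequently $X^N-a$ is irreducible over $K_0$ if and only if $\zeta$ generates $E^*$. We assume from now on that
\begin{equation}\label{eq:setup}
 \zeta\text{ generates }E^*,\qquad \psi(\zeta)=\kappa^{-1},\qquad |K_0|\ge16p^2\ell^6Q^4 .
\end{equation}
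Proposition~\ref{prop:sum} explains how to arrange this. The element $\kappa$ has order $d>1$. As $|K_0|$ is a power of $p$, it follows that $\ell\nmid p-1$.

Put $\Omega_0=K_0(\theta)$ and $\Omega=K(\theta)$. The automorphism $\Fr^p$ generates $\operatorname{Gal}(\Omega/K)$ and multiplies $\theta$ by $\zeta^p$, which again generates $E^*$. Thus
\[
 [\Omega_0:K_0]=[\Omega:K]=N,\qquad[\Omega:\Omega_0]=p,
\]
and the conjugates of $\theta$ over $K$ are the elements $\lambda\theta$ with $\lambda\in E^*$. The fields $\Omega_0$ and $\Omega$ have exponential degree and are never constructed.

Let $t=\theta^{N/d}$ and $K_1=K(t)$. Since $t^d=a$, we have $[K_1:K]\le d$ and $[\Omega:K_1]\le N/d$, and both must be equalities. Hence $K_1\cong K[T]/(T^d-a)$, and $X^{N/d}-t$ is the minimal polynomial of $\theta$ over $K_1$. From $|K_1|\equiv\kappa^{pd}=1\pmod\ell$ we see that $K_1$ contains a primitive $\ell$-th root of unity $\varepsilon$. Define a surjective homomorphism
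\[
 \ind:\Omega^*\to\F_\ell,\qquad y^{(|\Omega|-1)/\ell}=\varepsilon^{\ind y}.
\]
Its kernel is the group of $\ell$-th powers, and $\ind\Fr(y)=\kappa\ind y$. Finally, define
\begin{equation}\label{eq:f}
 f(\rho)=\ind(\theta-\rho)\in\F_\ell\qquad(\rho\in K).
\end{equation}

\begin{lemma}\label{lem:symmetry}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $\ind$ vanishes on $K^*$, and it does not vanish identically on $\Omega_0^*$.
\item[(b)] $f(\lambda\rho)=\psi(\lambda)f(\rho)$ for $\lambda\in E^*$ and $\rho\in K$. In particular $f(0)=0$.
\item[(c)] $f(\Fr\rho)=f(\rho)$ for $\rho\in K$.
\item[(d)] Given $\varepsilon$, the value $f(\rho)$ can be computed in time polynomial in $\ell$ and $\log|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in K^*$ we have $\Fr^p(y)=y$, so $(\kappa^p-1)\ind y=0$. Here $\kappa^p\ne1$, because $d>1$ is prime to $p$. Next, $|\Omega_0|\equiv\kappa^N=1\pmod\ell$. The order of $\Omega^*/\Omega_0^*$ is therefore
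\[
 1+|\Omega_0|+\dots+|\Omega_0|^{p-1}\equiv p\not\equiv0\pmod\ell,
\]
so the surjection $\ind$ cannot factor through this quotient.

(b) Write $\lambda=\zeta^{pi}$. The automorphism $\Fr^{pi}$ fixes $K$ and sends $\theta-\lambda\rho$ to $\lambda(\theta-\rho)$. By (a), $\kappa^{pi}f(\lambda\rho)=f(\rho)$, and $\kappa^{-pi}=\psi(\lambda)$. Taking $\rho=0$ and $\psi(\lambda)\ne1$ gives $f(0)=0$.

(c) Choose $j\ge0$ with $j\equiv0\pmod N$ and $j\equiv1\pmod p$. Then $\Fr^j(\theta-\rho)=\theta-\Fr\rho$ and $\kappa^j=1$.

(d) For $y\in\Omega^*$ we have $y^{(|\Omega|-1)/\ell}=\Nm_{\Omega/K_1}(y)^{(|K_1|-1)/\ell}$. Also $\Nm_{\Omega/K_1}(\rho-\theta)=\rho^{N/d}-t$, and $\ind(-1)=0$ by (a). Hence
\[
 \varepsilon^{f(\rho)}=\bigl(\rho^{N/d}-t\bigr)^{(|K_1|-1)/\ell}.
\]
Compute the right side in $K_1$ by repeated squaring, and compare it with the $\ell$ powers of $\varepsilon$.
\end{proof}

For a subspace of $K$, or a coset of one, denoted $S$, let
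\[
 \nu(S)=|S|^{-1}\sum_{\rho\in S}f(\rho)\in\F_\ell
\]
be the mean of $f$ on $S$. This makes sense because $|S|$ is a power of $p$.

\begin{theorem}\label{thm:criterion}
Given a subspace $Y\subseteq K$, one can compute, in time polynomial in $\log|K|$ and $\log\ell$, a polynomial $F_Y\in K[X]$ of the form~\eqref{eq:shape} such that
\[
 F_Y\text{ is irreducible over }K\quad\Longleftrightarrow\quad\nu(Y)\ne0 .
\]
\end{theorem}

\begin{proof}
The polynomial $L_Y(X)=\prod_{\rho\in Y}(X-\rho)$ is a $K$-linear combination of the monomials $X^{p^j}$ with $j\le\dim Y$. Its coefficients are obtained from a basis of $Y$ by the recursion
\[
 L_{\{0\}}=X,\qquad L_{Y+\spn z}=L_Y^p-L_Y(z)^{p-1}L_Y\quad(z\notin Y).
\]
Put $\alpha=L_Y(\theta)$. Its conjugates over $K$ are the elements $L_Y(\lambda\theta)$ with $\lambda\in E^*$. They are distinct: if $\lambda\ne\lambda'$, then $(\lambda-\lambda')\theta\notin K$, so
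\[
 L_Y(\lambda\theta)-L_Y(\lambda'\theta)=L_Y\bigl((\lambda-\lambda')\theta\bigr)\ne0.
\]
Hence $\alpha$ has degree $N$ over $K$, and $K(\alpha)=\Omega$.

Let $V$ be the $K$-span of $\theta,\theta^p,\dots,\theta^{p^{m-1}}$. Since $Q\ge3$, we have $p^{m-1}<N$, so these elements are a basis of $V$. The relation $\theta^Q=a\theta$ shows that $V$ is closed under $p$-th powers, and it lets us compute $p$-th powers in coordinates. In particular $V$ contains every $\alpha^{p^j}$. The elements $\alpha,\alpha^p,\dots,\alpha^{p^{m-1}}$ are linearly independent because $\alpha$ has degree $N$. By solving an $m\times m$ linear system we therefore find $c_j\in K$ with
\[
 \alpha^Q+\sum_{j<m}c_j\alpha^{p^j}=0.
\]
The polynomial $H(X)=X^{Q-1}+\sum_{j<m}c_jX^{p^j-1}$ is monic of degree $N$ and vanishes at $\alpha$. It is thus the minimal polynomial of $\alpha$. Set $F_Y(X)=H(X^\ell)$.

If $\beta^\ell=\alpha$, then $K(\beta)=\Omega(\beta)$. So $F_Y$ is irreducible over $K$ exactly when $X^\ell-\alpha$ is irreducible over $\Omega$. As $\ell$ is prime, this happens exactly when $\alpha$ is not an $\ell$-th power in $\Omega$. It remains to note that
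\[
 \ind\alpha=\sum_{\rho\in Y}\ind(\theta-\rho)=|Y|\,\nu(Y).\qedhere
\]
\end{proof}

\subsection{From irreducibility tests to character sums}\label{sec:values}

By Theorem~\ref{thm:criterion}, one query decides whether $\nu(Y)=0$. We now show how to find $\nu(Y)$ itself. Since $\psi$ is trivial on $\F_p^*$, Lemma~\ref{lem:symmetry}(b) shows that $f$ has the same mean on all the cosets $\lambda x+Y$ with $\lambda\in\F_p^*$. Therefore
\begin{equation}\label{eq:mean}
 p\,\nu(Y+\spn x)=\nu(Y)+(p-1)\,\nu(x+Y)\qquad(x\in K\setminus Y).
\end{equation}
Both $p$ and $p-1$ are invertible in $\F_\ell$.

We need to know that the means on random cosets are nearly uniform. This follows from Weil's bound in the following form (\cite{Weil}; see~\cite[Section~2]{Wan}). If $P\in K_0[Z]$ is nonconstant and $\chi$ is a nontrivial complex character of $(K_0[Z]/P)^*$, extended by zero, then
\begin{equation}\label{eq:weil}
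 \Bigl|\sum_{z\in K_0}\chi(Z-z)\Bigr|\le(\deg P-1)\sqrt{|K_0|}.
\end{equation}

\begin{lemma}\label{lem:equi}
Let $y_1,\dots,y_u\in K$ be pairwise nonconjugate over $K_0$, with $u\le Q$. Let $R:\F_\ell^u\to\F_\ell^r$ be a surjective linear map, and let $w\in\F_\ell^r$. For $z$ uniform in $K_0$,
\[
 \Bigl|\Pr\bigl[R\bigl(f(z+y_1),\dots,f(z+y_u)\bigr)=w\bigr]-\ell^{-r}\Bigr|\le\frac1{4\ell^3}.
\]
\end{lemma}

\begin{proof}
Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x/\ell)$. By Fourier inversion on $\F_\ell^r$ and the surjectivity of $R$, it suffices to prove that for each nonzero $(\gamma_i)\in\F_\ell^u$
\begin{equation}\label{eq:bias}
 \frac1{|K_0|}\Bigl|\sum_{z\in K_0}\mathbf e\Bigl(\sum_i\gamma_if(z+y_i)\Bigr)\Bigr|\le\frac1{4\ell^3}.
\end{equation}

Put $\beta_i=\theta-y_i$. If $\Fr^j(\beta_i)=\beta_{i'}$, then $(\zeta^j-1)\theta=\Fr^j(y_i)-y_{i'}$ lies in $K$. This forces $\zeta^j=1$ and $\Fr^j(y_i)=y_{i'}$, and hence $i=i'$. Thus the $\beta_i$ are pairwise nonconjugate over $K_0$. Moreover, every power of $\Fr$ that fixes $\beta_i$ also fixes $\theta$, so $K_0(\beta_i)\supseteq\Omega_0$.

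Let $P$ be the product of the minimal polynomials of the $\beta_i$ over $K_0$. Then $\deg P\le pNu\le pQ^2$ and $K_0[Z]/P\cong\prod_iK_0(\beta_i)$. The character
\[
 \chi(g)=\mathbf e\Bigl(\sum_i\gamma_i\ind g(\beta_i)\Bigr)
\]
of $(K_0[Z]/P)^*$ is nontrivial by Lemma~\ref{lem:symmetry}(a). Its value at $Z-z$ is the summand in~\eqref{eq:bias}. By~\eqref{eq:weil}, the left side of~\eqref{eq:bias} is at most $pQ^2/\sqrt{|K_0|}$, and this is at most $1/(4\ell^3)$ by~\eqref{eq:setup}.
\end{proof}

The next lemma is the reason for introducing the extension $K/K_0$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $A\subset B\subseteq K_0$ be subspaces with $\dim B=\dim A+1$ and $|A|\le Q$. One can decide with zero error whether $\nu(A)=\nu(B)$, using an expected number $O(\ell)$ of queries.
\end{lemma}

\begin{proof}
Choose $b\in B\setminus A$. Its trace from $K$ to $K_0$ is $pb=0$. By the additive form of Hilbert's Theorem~90 there is $x_0\in K$ with $\Fr(x_0)=x_0+b$, and we find it by linear algebra over $\F_p$.

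Let $x=x_0+z$ with $z\in K_0$. Then $x\notin K_0$, and $\Fr^j(x+A)=x+jb+A$. So $x+B$ is the disjoint union of the $p$ conjugates of $x+A$. Lemma~\ref{lem:symmetry}(c) gives $\nu(x+B)=\nu(x+A)$. Applying~\eqref{eq:mean} to $A$ and to $B$ and subtracting, we obtain
\begin{equation}\label{eq:difference}
 p\bigl(\nu(B+\spn x)-\nu(A+\spn x)\bigr)=\nu(B)-\nu(A).
\end{equation}

Sample $z$ uniformly until the oracle reports that $F_{A+\spn x}$ is reducible, that is, until $\nu(A+\spn x)=0$. For this $x$, equation~\eqref{eq:difference} shows that $\nu(A)=\nu(B)$ if and only if $F_{B+\spn x}$ is reducible. One more query decides this.

By~\eqref{eq:mean}, a sample succeeds when $\nu(z+x_0+A)=-\nu(A)/(p-1)$. The elements of $x_0+A$ are pairwise nonconjugate over $K_0$, because $b\notin A$. Lemma~\ref{lem:equi} with $r=1$ shows that the success probability is at least $1/(2\ell)$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
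Let $W\subseteq K_0$ be a subspace with $2\le\dim W\le m$. One can find with zero error a subspace $W'\subseteq K_0$ such that
\[
 \dim W'=\dim W-1,\qquad\nu(W')=\nu(W),
\]
using an expected number $O(\ell^4)$ of queries.
\end{lemma}

\begin{proof}
Choose subspaces $W_2\subset W_1\subset W_0=W$ with $\dim W_i=\dim W-i$. Sample $z\in K_0$ uniformly, and discard it if $z\in W$. Otherwise use Lemma~\ref{lem:compare} three times to test the equalities
\begin{equation}\label{eq:chain}
 \nu(W)=\nu(W_0+\spn z)=\nu(W_1+\spn z)=\nu(W_2+\spn z).
\end{equation}
Each equality involves a subspace and one of its hyperplanes, and the hyperplane has at most $Q$ elements. If all three hold, return $W'=W_2+\spn z$. If not, sample again.

For $z\notin W$, equation~\eqref{eq:mean} shows that~\eqref{eq:chain} is equivalent to
\[
 \nu(z+W_i)=\frac{p\,\nu(W)-\nu(W_i)}{p-1}\qquad(i=0,1,2).
\]
The right sides do not depend on $z$. The left sides are linear forms in the vector $(f(z+y))_{y\in W}$, and these forms are independent because $W_2\subsetneq W_1\subsetneq W_0$. Distinct elements of $K_0$ are nonconjugate over $K_0$. By Lemma~\ref{lem:equi} with $r=3$, a sample succeeds with probability at least
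\[
 \frac1{\ell^3}-\frac1{4\ell^3}-\frac Q{|K_0|}\ge\frac1{2\ell^3}.
\]
Whatever $z$ is, testing it costs $O(\ell)$ queries in expectation.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $E=\F_Q$ have characteristic $p$, and let $\ell\ne p$ be a prime. Let $\psi:E^*\to\F_\ell^*$ be a nontrivial character that is trivial on $\F_p^*$ and whose order divides $\ord_\ell(Q)$. Given a subspace $W\subseteq E$ and a routine for evaluating $\psi$, one can compute
\[
 \sum_{\rho\in W\setminus\{0\}}\psi(\rho)\in\F_\ell
\]
with zero error, in expected time polynomial in $p$, $\ell$ and $\log Q$, using an oracle for $\SIp$. All queries have the form~\eqref{eq:shape}, possibly with $1$ in place of $\ell$.
\end{proposition}

\begin{proof}
We may assume $W\ne\{0\}$. Let $d$ be the order of $\psi$. By hypothesis some power of $Q$ has order $d$ modulo $\ell$. We can therefore find a positive integer $h=O(\ell)$ such that $\kappa=Q^h\bmod\ell$ has order $d$ and $Q^h\ge16p^2\ell^6Q^4$. Construct $K_0$ of degree $h$ over $E$, and $K$ of degree $p$ over $K_0$.

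Sample $a\in K_0^*$ until the oracle declares $X^N-a$ irreducible over $K_0$ and $\zeta=\Nm_{K_0/E}(a)$ satisfies $\psi(\zeta)=\kappa^{-1}$. By~\eqref{eq:frob}, the conditions~\eqref{eq:setup} then hold. For each sample, $\zeta$ is uniform in $E^*$. The element $\kappa^{-1}$ generates $\psi(E^*)$, and the map $(\Z/N)^*\to(\Z/d)^*$ is onto. So exactly $\varphi(N)/\varphi(d)$ generators of $E^*$ are sent to $\kappa^{-1}$, where $\varphi$ is Euler's function. A sample thus succeeds with probability
\[
 \frac{\varphi(N)}{N\varphi(d)}\ge\frac1{d\,(1+\log_2N)}.
\]

Construct $K_1$. Find $\varepsilon$ by raising random elements of $K_1^*$ to the power $(|K_1|-1)/\ell$ until the result differs from $1$. Then sample $z\in K_0$ until $f(z)\ne0$, using Lemma~\ref{lem:symmetry}(d). By Lemma~\ref{lem:equi}, each sample succeeds with probability at least $1/4$. Note that $z\ne0$. Lemma~\ref{lem:symmetry}(b) gives
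\begin{equation}\label{eq:scaled}
 |W|\,\nu(zW)=f(z)\sum_{\rho\in W\setminus\{0\}}\psi(\rho).
\end{equation}

Starting from $zW$, apply Lemma~\ref{lem:descent} fewer than $m$ times to reach a line $\spn w$. Then
\[
 \nu(zW)=\nu(\spn w)=\frac{p-1}{p}\,f(w),
\]
and $f(w)$ is computed by Lemma~\ref{lem:symmetry}(d). Equation~\eqref{eq:scaled} now yields the sum. Since $\log|K|=ph\log Q$, every step takes expected polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We return to the notation of Section~\ref{sec:cnf}, and first combine the three steps in one characteristic.

\begin{lemma}\label{lem:modp}
Suppose we are given $\Phi$, a triple $(p,q,d)$ suitable for $n$, and $J=k\lceil\log_2p\rceil+1$ distinct primes $\ell\ne p$ satisfying
\begin{equation}\label{eq:order}
 d\mid\ord_\ell(q^n).
\end{equation}
Then $\#\Phi\bmod p$ can be computed with zero error, using an oracle for $\SIp$, in expected time polynomial in $n$, $q$ and the largest of these primes.
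\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interp}, it suffices to compute the integers $r_\omega(W)$ for a $k$-dimensional subspace $W$ of $E=\F_{q^n}$.

Fix one of the primes $\ell$. By~\eqref{eq:order}, $d\mid\ell-1$, so we can tabulate an isomorphism $\iota$ from the $d$-th roots of unity in $E$ to those in $\F_\ell$. For $0<j<d$ put
\[
 \psi_j(\rho)=\iota(\rho^{N/d})^j .
\]
This character is nontrivial and its order divides $d$. It is trivial on $\F_p^*$, because $p-1$ divides $N/d$ by~\eqref{eq:suitable}. Proposition~\ref{prop:sum} therefore computes
\[
 \sum_{\rho\in W\setminus\{0\}}\psi_j(\rho)=\sum_\omega r_\omega(W)\,\iota(\omega)^j\in\F_\ell .
\]
For $j=0$ the sum on the right is $p^k-1$. These $d$ equations form a nonsingular Vandermonde system, which gives every $r_\omega(W)$ modulo $\ell$. Finally, $0\le r_\omega(W)<p^k<2^J$, so the residues modulo the $J$ primes determine $r_\omega(W)$.
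\end{proof}

To supply the primes we use Linnik's theorem~\cite{Linnik}: every reduced residue class modulo $M\ge2$ contains a prime at most $M^{C}$, where $C$ is an absolute constant.

\begin{lemma}\label{lem:linnik}
For $M\ge2$ and $J\ge1$, every reduced residue class modulo $M$ contains $J$ primes of size $(MJ)^{O(1)}$.
\end{lemma}

\begin{proof}
Take a prime $\varpi$ with $MJ<\varpi\le2MJ$. The given class contains $\varpi-1\ge J$ reduced classes modulo $M\varpi$. Apply Linnik's theorem to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $d$ be the least power of two that exceeds $n^2$. By Lemma~\ref{lem:linnik} there are $s+1$ primes $p\equiv-1\pmod d$ of size $n^{O(1)}$, and trial division finds them. Since $0\le\#\Phi\le2^s$, it is enough to compute $\#\Phi$ modulo each of these primes.

Fix such a $p$, and put $q=p^6$. As $d\mid p^3+1$, the triple $(p,q,d)$ is suitable for $n$. Let $M$ be the largest power of two dividing $6nd$. Consider the primes $\ell$ such that
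\[
 \ell\equiv1\pmod M,\qquad \ell\text{ is a quadratic nonresidue modulo }p.
\]
These conditions hold throughout some reduced class modulo $Mp$. Hence Lemma~\ref{lem:linnik} provides $k\lceil\log_2p\rceil+1$ such primes of size $n^{O(1)}$, again found by trial division.

Each such $\ell$ is $1$ modulo $4$. By quadratic reciprocity, $p$ is a nonresidue modulo $\ell$. Writing $v_2$ for the $2$-adic valuation, we get
\[
 v_2(\ord_\ell(p))=v_2(\ell-1)\ge v_2(6n)+v_2(d).
\]
It follows that $d$ divides $\ord_\ell(p^{6n})=\ord_\ell(q^n)$, which is~\eqref{eq:order}. Lemma~\ref{lem:modp} computes $\#\Phi\bmod p$ in expected time $n^{O(1)}$. All queries are made through Proposition~\ref{prop:sum}, with $m=6n$, so they have the stated form.
\end{proof}

\section{Sparse Irreducibility in Characteristic $p$ is $\ModP$-hard}

We now keep the characteristic fixed and prove the following theorem, which implies Theorem~\ref{thm:m2}.

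\begin{theorem}\label{thm:fixed}
For every prime $p$, there is a zero-error reduction that computes $\#\Phi\bmod p$ for a 3-CNF formula $\Phi$ with an oracle for $\SIp$.
\end{theorem}

Lemma~\ref{lem:modp} already works within one characteristic, so only the choice of parameters changes. For fixed $p$ we can no longer take $d$ to be a power of two. Condition~\eqref{eq:order} then becomes a splitting condition in Kummer fields of growing degree.

\subsection{The effective prime ideal theorem}

For a number field $\mathcal K$, let $D_{\mathcal K}$ be the absolute value of its discriminant, and let $\pi_{\mathcal K}(x)$ be the number of its prime ideals of norm at most $x$. Cureton and Thorner~\cite[Theorem~1.1]{CT} prove that no Dedekind zeta function vanishes in $\Re s>31/32$. Together with the estimate of Frei, Sofos and Widmer~\cite[Theorem~1.1]{FSW}, this gives an absolute constant $C_0$ such that
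\begin{equation}\label{eq:pit}
 |\pi_{\mathcal K}(x)-\Li(x)|\le C_0\,x^{31/32}\bigl(32\log D_{\mathcal K}+[\mathcal K:\Q]\log x\bigr)
\end{equation}
for all $\mathcal K$ and all $x>2$; see~\cite[Section~3.1]{CGHN}. Any fixed exponent below $1$ in place of $31/32$ would serve equally well.

\begin{lemma}\label{lem:kummer}
Let $p$ be a prime, let $M\ge2$ be prime to $p$, and let $J\ge1$. There are $J$ primes $\ell\ne p$ of size $(pMJ)^{O(1)}$ with $M\mid\ord_\ell(p)$.
\end{lemma}

\begin{proof}
For a squarefree divisor $e$ of $M$, let $\mathcal K_e=\Q(\mu_M,p^{1/e})$, where $\mu_M$ is the group of $M$-th roots of unity. This field is Galois over $\Q$. Since $p$ is unramified in $\Q(\mu_M)$, the polynomial $X^e-p$ is Eisenstein at each prime above $p$. Hence $[\mathcal K_e:\Q]=e\varphi(M)$. The root discriminant of a compositum is at most the product of the root discriminants. Those of $\Q(\mu_M)$ and $\Q(p^{1/e})$ are at most $M$ and $ep$, so
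\[
 \log D_{\mathcal K_e}\le e\varphi(M)\log(pM^2).
\]

A prime $\ell\nmid pM$ is unramified in $\mathcal K_e$. It splits completely if and only if $\ell\equiv1\pmod M$ and $p$ is an $e$-th power modulo $\ell$. Let $S_e(x)$ count these split primes up to $x$. Every prime ideal of norm at most $x$ lies above one of them, above a divisor of $pM$, or above a prime at most $\sqrt x$. Dividing~\eqref{eq:pit} by the degree therefore gives
\[
 S_e(x)=\frac{\Li(x)}{e\varphi(M)}+O\bigl(x^{31/32}\log(pMx)\bigr),
\]
with an absolute implied constant.

Consider the primes $\ell\le x$ with $\ell\ne p$ and $\ell\equiv1\pmod M$ such that $p$ is not a $\varpi$-th power modulo $\ell$ for any prime $\varpi\mid M$. By inclusion and exclusion, with $\mu$ the M\"obius function, their number is
\[
 \sum_{e\mid M}\mu(e)S_e(x)=\frac{\Li(x)}M+O\bigl(Mx^{31/32}\log(pMx)\bigr).
\]
This is at least $J$ when $x=(pMJ)^{C}$ and $C$ is a sufficiently large absolute constant. For each such $\ell$ and each prime $\varpi\mid M$, we have $v_\varpi(\ord_\ell(p))=v_\varpi(\ell-1)\ge v_\varpi(M)$.
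\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\begin{proof}
Let $r$ be the least positive integer for which
\[
 d=\frac{p^{3r}-1}{p^3-1}>n^2,
\]
and put $q=p^{3r}$. Then $(p,q,d)$ is suitable for $n$. Moreover $d\le p^3n^2+1$ and $p\nmid d$.

Put $m=3rn$, so that $q^n=p^m$. Let $M$ be the largest divisor of $dm$ all of whose prime factors divide $d$. It is prime to $p$ and of size $n^{O(1)}$. If $M\mid\ord_\ell(p)$, then for each prime $\varpi\mid d$
\[
 v_\varpi\bigl(\ord_\ell(p^m)\bigr)\ge v_\varpi(M)-v_\varpi(m)=v_\varpi(d).
\]
So $\ell$ satisfies~\eqref{eq:order}. By Lemma~\ref{lem:kummer}, there are $k\lceil\log_2p\rceil+1$ such primes of size $n^{O(1)}$. We find them by testing $\ell=2,3,\dots$ in turn, and then apply Lemma~\ref{lem:modp}.
\end{proof}

\section{Sparse Irreducibility over Finite Fields is in $\PSPACE$}

The upper bound in Theorem~\ref{thm:m1} is a routine application of parallel linear algebra. We include it for completeness.

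\begin{theorem}\label{thm:pspace}
$\SIF\in\PSPACE$.
\end{theorem}

\begin{proof}
Let the input have length $L$. Constants are rejected, so we may assume that the polynomial $F\in K[X]$ is monic of degree $D\ge1$. Both $\log D$ and $\log|K|$ are $O(L)$. Let $B$ be the matrix of the $K$-linear map $g\mapsto g^{|K|}$ on $K[X]/(F)$ in the monomial basis. This map is injective exactly when $F$ is squarefree. In that case the nullity of $B-I$ is the number of irreducible factors of $F$~\cite{Berlekamp}. Hence $F$ is irreducible if and only if $B$ has rank $D$ and $B-I$ has rank $D-1$.

Any entry of the companion matrix $A$ of $F$ can be read from the input in polynomial time. For $0\le i<D$, column $i$ of $B$ is the first column of $A^{i|K|}$. Repeated squaring computes these powers by a uniform circuit over $K$ of depth $O(L^2)$ and size $2^{O(L)}$. Mulmuley's algorithm~\cite{Mulmuley} then finds the two ranks, using field operations and zero tests, in further depth $O(\log^2D)$ and size $D^{O(1)}$. A depth-first evaluation of the whole circuit stores one gate label and a bounded number of field elements at each level, which takes polynomial space.
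\end{proof}

\section{Conclusion}

Irreducibility of sparse univariate polynomials over finite fields is $\sharpP$-hard under zero-error reductions and is decidable in polynomial space. In each fixed characteristic $p$ it is $\ModP$-hard. This answers the hardness question of~\cite{KK,CGHN} for randomized Turing reductions. It also shows that, unless the polynomial hierarchy collapses, neither irreducibility nor reducibility of such polynomials has polynomial-size certificates that can be checked in polynomial time.

Three questions remain. The first is whether hardness holds over a single fixed field, or over prime fields. The second is whether the reduction can be made deterministic or many-one. The third is to locate the problem exactly between $\sharpP$-hardness and $\PSPACE$.

\end{document}
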